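\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbf{N}}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[The polydisperse streaming instability]{The streaming instability for an arbitrary distribution of grain sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the drift equilibrium of an incompressible gas and polydisperse dust in a Keplerian shearing box. Computations have suggested that its streaming instability can disappear when the grain sizes form a continuum. We prove that, for every size distribution with compact support in $(0,\infty)$, the equilibrium is linearly and nonlinearly unstable for all dust-to-gas ratios with at most one exception. There is no exception for finite mixtures or truncated power laws, and the growth rates of the $N$-species approximations of such a power law converge to a positive limit. The proof combines a long-wave expansion with an exact factorization of the limiting dispersion relation. We also find the asymptotic growth rate for dilute dust and the exact threshold for fast growth at small Stokes numbers.
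\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

The gas in a protoplanetary disc is partly supported by pressure, while the dust is not, so the two phases drift through each other. Youdin and Goodman \cite{YG} discovered that this drift is unstable when all grains have the same size. Their \emph{streaming instability} is a leading explanation for the formation of planetesimals. Real dust has a wide range of sizes, and its local axisymmetric dynamics is modelled by
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\\
&\partial_t v+v\cdot\nabla v=Jv+\frac{u-v}{s},\\
&\partial_t u+u\cdot\nabla u+\nabla p-\nu\Delta u=Ju+ge_1+\mu\int\rho\,\frac{v-u}{s}\,dm(s),\qquad \dv u=0.
\end{aligned}
\right.
\end{equation}
This is the system of \cite{PML}, with the gas incompressible as in \cite{YG}. The coordinates $x_1,x_2,x_3$ are radial, azimuthal and vertical, and no unknown depends on $x_2$. The gas has velocity $u(t,x)\in\R^3$, pressure $p$ and viscosity $\nu\geq0$. The grains with stopping time (Stokes number) $s$ have relative density $\rho(t,x,s)$ and velocity $v(t,x,s)\in\R^3$. The orbital frequency is $1$. Velocities are taken relative to the Keplerian shear, with their azimuthal components doubled, so that rotation and shear combine into
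\[
J(u_1,u_2,u_3)=(u_2,-u_1,0).
\]
The constant $g>0$ represents the radial pressure gradient of the disc, and $\mu>0$ is the dust-to-gas mass ratio. The \emph{size distribution} $m$ is any probability measure with compact support $\Sigma\subset(0,\infty)$.

Write $\av{\phi}=\mu\int\phi\,dm$, and set
\begin{equation}\label{AB}
A=1+\av{\frac1{1+s^2}},\quad B=\av{\frac s{1+s^2}},\quad w(s)=\frac{B-As}{1+s^2},\quad y(s)=\frac{A+Bs}{1+s^2}.
\end{equation}
These quantities satisfy
\begin{equation}\label{ident}
w+sy=B,\qquad y=A+sw,\qquad \av{w}=-B,\qquad A+\av{y}=A^2+B^2.
\end{equation}
A change of the unit of length rescales $g$ and $\nu$ but no growth rate, so we take $g=A^2+B^2$. By \eqref{ident}, system \eqref{model} then has the constant solution
\begin{equation}\label{NSH}
\rho=1,\qquad v=V(s):=(w,-y,0),\qquad u=U:=(B,-A,0),\qquad p=0,
\end{equation}
with $V-U=sJV$. It is the polydisperse form of the equilibrium of Nakagawa, Sekiya and Hayashi \cite{NSH}. The problem is to decide for which $\mu$ and $m$ it is unstable.

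\subsection{Previous results and our contributions}

The existing work on this problem consists of formal asymptotics and numerical computations.

\smallskip
\textit{Previous results for a single grain size:}
The dispersion relation is then a polynomial. It was studied by Youdin--Goodman \cite{YG}, Jacquet--Balbus--Latter \cite{JBL} and Jaupart--Laibe \cite{JL}. Squire--Hopkins \cite{SH} explained the instability at small $\mu$ as a resonance between the drift and inertial waves, with growth rate of order $\sqrt\mu$. They also described a faster instability for $\mu>1$, whose rate does not vanish with the Stokes number.

\smallskip
\textit{Previous results for a distribution of sizes:}
Krapp, Ben\'itez-Llambay, Gressel and Pessah \cite{K} approximated power laws by $N\leq2048$ species. For many parameters the largest growth rate kept decreasing with $N$, and they obtained only upper bounds for its limit. Zhu--Yang \cite{ZY} went up to $4096$ species. They found a fast regime, which contains some long-wave modes, and a slow regime in which the rate appears to tend to zero. These computations raised the question of whether the instability exists at all in the continuum limit.

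Paardekooper--McNally--Lovascio \cite{PML,PML2} treated the continuum directly. In the terminal velocity approximation for tightly coupled grains, they found that the classical long-wave mode ceases to exist for wide distributions, and that a ``size resonance'' can make short waves grow. For small $\mu$ and a top-hat distribution, Paardekooper--Aly \cite{PA} found that the resonance of \cite{SH} becomes stabilizing, and that only a non-resonant band of growth remains. Recently Heinemann--Pessah \cite{HP} found that a sharp edge of the distribution produces growth of order $\mu\log(1/\mu)$ in the related acoustic instability. They asked whether other drag instabilities rely on sharp edges in the same way. We know of no earlier result that covers general distributions and Stokes numbers, and of no proof of nonlinear instability for \eqref{model}.

\smallskip
\textit{Mathematical challenges and our contributions:}
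For general $m$ the dispersion relation is a determinant of singular integrals, and its roots can lie arbitrarily close to the continuous spectrum. Neither $\mu$ nor $s$ is assumed small. We proceed as follows.
\begin{itemize}
\item For long waves the Deborah number, that is, the stopping time multiplied by the wave frequency, is small for every $m$. As in hydrodynamic limits of fluid-particle flows \cite{GJV,FQW}, the particle velocity is then slaved to the gas, and one can expand around a limiting problem. We take the vertical wave number proportional to the power $3/2$ of the radial one. This scaling leaves a free parameter in the limit.
\item The limiting determinant factorizes through one Cauchy transform of $m$ (Lemma \ref{L:factor}). An argument of the type used by Penrose for plasmas \cite{P} then shows that stability forces a function, which does not depend on $\mu$, to cross the level $\mu/(1+\mu)$ downwards at the point $B/A$, having stayed above it before. Both the level and the point increase with $\mu$, so this cannot happen twice.
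\item For $\nu=0$ the usual energy estimates for \eqref{model} lose a derivative. We therefore construct exact unstable solutions as convergent series, following the method of Grenier--Nguyen \cite[Section 4.5]{GN}; see also \cite{B}.
\end{itemize}

\subsection{Notations}

\textup{(i)} We write $\C_+=\{\im z>0\}$ and
\[
s_-=\min\Sigma,\quad s_+=\max\Sigma,\quad \bar s=\int s\,dm,\quad M=1+\mu,\quad \theta=\frac\mu M,\quad s_0=\frac BA .
\]
By \eqref{AB}, both $\theta$ and $s_0$ are strictly increasing in $\mu$.

\textup{(ii)} We say that $m$ has a \emph{sharp lower edge} if $\int(s-s_-)^{-1}dm=\infty$. This holds if $m$ has an atom at $s_-$, or a density bounded away from zero near $s_-$. It therefore holds for finite mixtures, top-hat distributions and truncated power laws.

\textup{(iii)} A \emph{growing mode} is a nonzero solution $(\hat\rho(s),\hat v(s),\hat u)e^{i(\xi\cdot x-\omega t)}$ of the linearization of \eqref{model} at \eqref{NSH}, with pressure of the same form. Here $\xi=(k,0,l)\in\R^3$, $\omega\in\C_+$, and $\hat\rho,\hat v$ are continuous on $\Sigma$. We let $\Gamma(\mu,m)$ be the supremum of $\im\omega$ over all growing modes for $\nu=0$, with $\Gamma(\mu,m)=0$ if there are none.

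\textup{(iv)} We use Hurwitz's theorem: a zero of a locally uniform limit of holomorphic functions on $\C_+$ is a limit of their zeros, unless the limit function vanishes identically. We also use the following classical facts; see \cite{D}.
\begin{itemize}
\item[(F1)] A holomorphic map from one half-plane into another has finite nontangential limits almost everywhere on the boundary.
\item[(F2)] Let $\Phi$ be holomorphic on $(\C\cup\{\infty\})\setminus[0,S]$ and real on $\R\setminus[0,S]$, with $\Phi(\C_+)\subset\C_+$. Then $\Phi(z)=\Phi(\infty)+\int(t-z)^{-1}d\lambda(t)$ for a finite positive measure $\lambda\neq0$ on $[0,S]$.
\item[(F3)] If the Cauchy transform of a finite positive measure extends continuously from $\C_+$ to an open real interval, with real values there, then the measure vanishes on that interval.
\end{itemize}

\subsection{Main results}

\begin{theorem}\label{T:main}
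Let $m$ be any size distribution. Then $\Gamma(\mu,m)$ is finite, and
\[
\Gamma(\mu,m)>0\quad\text{for all }\mu>0\text{ with at most one exception.}
\]
An exceptional value must satisfy $s_0\geq s_-$ and $\theta\int\frac{s\,dm}{s-s_-}\leq1$. In particular, there is no exception if $m$ has a sharp lower edge.
\end{theorem}

The next result answers the question raised by \cite{K,ZY}, for system \eqref{model}.

\begin{theorem}\label{T:conv}
Let $m_N$ be size distributions supported in a fixed compact subinterval of $(0,\infty)$. Assume that $m_N\to m$ weakly and that $m$ has no atoms. Then $\Gamma(\mu,m_N)\to\Gamma(\mu,m)$ for every $\mu>0$. In particular, if $m$ is a truncated power law, the limit is positive for every $\mu>0$.
\end{theorem}

The instability persists in the nonlinear system, with or without a small viscosity.

\begin{theorem}\label{T:nonlin}
Assume that $\Gamma(\mu,m)>0$. There are $\nu_0,\ell_0>0$ with the following property. For $0\leq\nu\leq\nu_0$, on every rectangular periodic box in $(x_1,x_3)$ with sides at least $\ell_0$, system \eqref{model} has a solution for $t\in(-\infty,0]$ that is real-analytic in $(t,x)$ and continuous in $s$, with $\rho>0$. For some constants $\gamma,\delta_0,C_n>0$, it satisfies
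\begin{equation}\label{nl}
\sup_{s\in\Sigma}\|(\rho-1,v-V,u-U)(t)\|_{H^n}\leq C_ne^{\gamma t},\qquad \int\|\rho(t)-1\|_{L^1}\,dm\geq\delta_0e^{\gamma t}
\end{equation}
for all $t\leq0$ and $n\in\mathbb N$.
\end{theorem}

Thus a perturbation of arbitrarily small size $\delta$ in $H^n$ can produce a dust density contrast $\delta_0$ in time $\gamma^{-1}\log(C_n/\delta)$.

The last two results describe the size of the growth rate. For dilute dust with $s_+<1$, a sharp edge changes it only by a logarithmic factor.

\begin{theorem}\label{T:dilute}
\textup{(i)} For every size distribution, $\liminf_{\mu\to0}\Gamma(\mu,m)/\mu>0$.

\textup{(ii)} Let $dm=f\,ds$ with $f\in C^1([s_-,s_+])$ and $s_+<1$. If $f(s_-)=0$, then $\Gamma(\mu,m)=O(\mu)$ as $\mu\to0$. If $f(s_-)>0$, then
\[
\lim_{\mu\to0}\frac{\Gamma(\mu,m)}{\mu\log(1/\mu)}=\frac{s_-^2f(s_-)}{1-s_-^2}.
\]
\end{theorem}

For tightly coupled dust, let $m^\eps$ be the image of $m$ under $s\mapsto\eps s$, and define
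\begin{equation}\label{mustar}
\theta_*=\sup\Big\{\vartheta\in(0,1):\ \vartheta\bar s<s_-,\ \ \vartheta\int\frac{s\,dm}{s-\vartheta\bar s}<1\Big\},\qquad \mu_*=\frac{\theta_*}{1-\theta_*}.
\end{equation}

\begin{theorem}\label{T:tight}
We have $0<\mu_*\leq1$, with $\mu_*=1$ if and only if $m$ is a Dirac mass. Moreover,
\[
\lim_{\eps\to0}\Gamma(\mu,m^\eps)=0\quad\text{if }\mu<\mu_*,\qquad \liminf_{\eps\to0}\Gamma(\mu,m^\eps)>0\quad\text{if }\mu>\mu_*.
\]
If $m$ has a sharp lower edge, the first conclusion also holds for $\mu=\mu_*$.
\end{theorem}

\begin{remark}
We do not know whether the exceptional value in Theorem \ref{T:main} ever occurs. The growth can be very slow, so our results do not contradict the numerical upper bounds. For example, for $f\propto s^{-1/2}$ on $[10^{-4},10^{-1}]$, the constant in Theorem \ref{T:dilute} is about $1.6\times10^{-6}$. We do not treat stratification, turbulent diffusion of the dust, or the weak compressibility of the gas that is included in \cite{K,ZY}.
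\end{remark}

Section \ref{S2} derives the dispersion relation and its two limits. Section \ref{S3} bounds its roots and gives a necessary condition for stability. The theorems are proved in Section \ref{S4}, and one degenerate case is treated in the appendix.

\section{Modal analysis}\label{S2}

\textbf{Step 1: the dispersion relation.}
By complex conjugation and reflection in $x_3$, we may assume $k,l\geq0$. For $\omega\in\C_+$ set
\[
\sigma=\omega-kw(s),\qquad \sigma_g=\omega-kB,\qquad a=1-is\sigma,\qquad q=a^2+s^2 .
\]
Since $\re a\geq1$, we have $|a\pm is|\geq\max\{1,|a|-s\}\geq|a|/(1+s)$. Hence
\begin{equation}\label{aq}
|a|^2\geq1+s^2|\sigma|^2,\qquad |q|\geq|a|^2/(1+s)^2 .
\end{equation}
The linearized equations are $\sigma\hat\rho=\xi\cdot\hat v$, $a\hat v-sJ\hat v=\hat u$, $\xi\cdot\hat u=0$ and
\begin{equation}\label{gas}
(-i\sigma_g+\nu|\xi|^2)\hat u-J\hat u+i\xi\hat p=\av{\frac{\hat v-\hat u}s+\hat\rho JV},\qquad JV=(-y,-w,0).
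\end{equation}
The first three give $a\,\xi\cdot\hat v=ks\hat v_2$ and
\begin{equation}\label{dust}
\hat v=\Big(\frac{a\hat u_1+s\hat u_2}q,\ \frac{a\hat u_2-s\hat u_1}q,\ \frac{\hat u_3}a\Big),\qquad \hat\rho=\frac{ks(a\hat u_2-s\hat u_1)}{aq\sigma}.
\end{equation}
Test the two momentum equations with $\overline{\hat u}$ and $\overline{\hat v}$. The drag terms combine into a square, and we obtain
\begin{equation}\label{energy}
\im\omega\,\big(|\hat u|^2+\av{|\hat v|^2}\big)+\nu|\xi|^2|\hat u|^2+\av{\frac{|\hat u-\hat v|^2}s}=-\re\av{\hat\rho\,\big(y\overline{\hat u_1}+w\overline{\hat u_2}\big)}.
\end{equation}
In particular, every growing mode has $\av{|\hat\rho|}>0$, and hence $k\neq0$.

Define
\begin{equation}\label{d}
\begin{aligned}
d_1&=-i\sigma_g+\av{\frac1s\Big(1-\frac aq\Big)}=-i\sigma_g+\av{\frac{s-i\sigma a}q},\qquad d_2=1+\av{\frac1q},\\
d_3&=-i\sigma_g+\av{\frac1s\Big(1-\frac1a\Big)}=-i\sigma_g-i\av{\frac\sigma a},
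\end{aligned}
\end{equation}
and
\begin{equation}\label{T}
T=\begin{pmatrix}d_1&-d_2\\ d_2&d_1\end{pmatrix}+\av{\frac{ks}{aq\sigma}\begin{pmatrix}-sy&ay\\-sw&aw\end{pmatrix}}.
\end{equation}
By \eqref{dust}, equation \eqref{gas} becomes $(\operatorname{diag}(T,d_3)+\nu|\xi|^2)\hat u+i\xi\hat p=0$. Write $\hat u=\alpha(l,0,-k)/|\xi|+\hat u_2e_2$ and $\zeta=l/|\xi|$, and project onto $\xi^\perp$. This gives
\begin{equation}\label{N}
(\N+\nu|\xi|^2)\binom{\alpha}{\hat u_2}=0,\qquad \N=\begin{pmatrix}\zeta^2T_{11}+(1-\zeta^2)d_3&\zeta T_{12}\\ \zeta T_{21}&T_{22}\end{pmatrix}.
\end{equation}
For $\nu=0$, the growing modes therefore correspond to the zeros in $\C_+$ of
\begin{equation}\label{D}
D(\omega,k,\zeta):=\det\N=\zeta^2\det T+(1-\zeta^2)d_3T_{22}.
\end{equation}
This function is holomorphic in $\omega$ and jointly continuous, and $D\sim-\omega^2$ as $\omega\to i\infty$. Every $(k,\zeta)\in(0,\infty)\times(0,1)$ comes from a wave vector. Hurwitz's theorem allows us to include the boundary values of these parameters:
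\begin{equation}\label{Gamma}
\Gamma(\mu,m)=\sup\big(\{0\}\cup\{\im\omega:\ \omega\in\C_+,\ D(\omega,k,\zeta)=0,\ k\geq0,\ 0\leq\zeta\leq1\}\big).
\end{equation}

\textbf{Step 2: the long-wave limit.}
Put $\omega=kc$ with $c\in\C_+$, and let $k\to0$. Locally uniformly in $c$, we have $a\to1$, $q\to1+s^2$, $d_1\to B$ and $d_2\to A$. Since $\av w=-B$, we also have $d_3/k\to-iMc$. Set
\[
P_c(s)=(1+s^2)(c-w(s))=cs^2+As+c-B,\qquad H=\av{\frac s{P_c}},\qquad X=M-c\av{\frac{s^2}{P_c}}.
\]
Note that $B=\av{s(c-w)/P_c}$ and $M-A=\av{s^2(c-w)/P_c}$. Together with \eqref{ident}, this gives
\begin{equation}\label{Tlim}
\begin{aligned}
T_{11}&\to B-\av{s^2y/P_c}=(c-B)H,& T_{12}&\to-A+\av{sy/P_c}=AH-X,\\
T_{21}&\to A-\av{s^2w/P_c}=X,& T_{22}&\to B+\av{sw/P_c}=cH.
\end{aligned}
\end{equation}
Fix $K>0$ and take $\zeta^2=k/K$. Then, locally uniformly in $c\in\C_+$,
\begin{equation}\label{long}
\zeta^{-2}D(kc,k,\zeta)\longrightarrow Q(c)-iKMc^2H(c),\qquad Q:=X^2-AHX+c(c-B)H^2 .
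\end{equation}

\textbf{Step 3: the tight coupling limit.}
For the distribution $m^\eps$ we replace $s$ by $\eps s$ in the formulas above and keep averaging with $m$. Then $A$ and $y$ tend to $M$, $B/\eps\to\mu\bar s$, and uniformly on $\Sigma$
\[
w_\eps(s):=w(\eps s)/\eps\longrightarrow\tilde w(s):=\mu\bar s-Ms=M(\theta\bar s-s).
\]
Put $k=\kappa/\eps$. Locally uniformly in $(\omega,\kappa)\in\C_+\times[0,\infty)$, the quantities $T_{11},T_{22},d_3$ tend to $-iM\omega$, while $T_{21}\to M$ and $T_{12}\to-M+M\av{\kappa s/(\omega-\kappa\tilde w)}$. Therefore
\begin{equation}\label{tight}
D\longrightarrow M^2\Big[\zeta^2\Big(1-\av{\frac{\kappa s}{\omega-\kappa\tilde w}}\Big)-\omega^2\Big].
\end{equation}
This is the leading part of the terminal velocity relation of \cite{JBL,PML}.

\section{Spectral estimates}\label{S3}

\subsection{Bounds for the roots}

The strength of the resonance between a wave and the dust is measured by
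\[
I=\av{\frac1{|\sigma|(1+|\sigma|^2)}}\leq\frac\mu{\im\omega}.
\]

\begin{lemma}\label{L:bounds}
Let $\mu\leq\mu_1$ and $\Sigma\subset[s_1,s_2]\subset(0,\infty)$. The following hold with positive constants depending only on $\mu_1,s_1,s_2$. For $\omega\in\C_+$, $k\geq0$ and $\zeta\in[0,1]$,
\begin{equation}\label{Napprox}
\N=\begin{pmatrix}-i\sigma_g&-\zeta\\ \zeta&-i\sigma_g\end{pmatrix}+O(\mu+kI).
\end{equation}
If $\N+\beta\,\Id$ is singular for some $\beta\geq0$, then
\begin{equation}\label{rootbound}
|\sigma_g|\leq C(1+kI),\qquad \im\omega\leq C,\qquad\text{and}\qquad I\geq b_0\ \text{ whenever }k\geq k_0 .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{Napprox} follows from \eqref{aq}, \eqref{d} and \eqref{T}. Since $|\beta-i\sigma_g|\geq|\sigma_g|$, it implies the first bound in \eqref{rootbound}. For the other two, choose $b>0$ such that $s/(1+s^2)\geq2b$ on $[s_1,s_2]$. Then $\sigma-\sigma_g=ksy\geq2bk$.

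Suppose that $|\sigma_g|\leq bk$. Then $|\sigma|\geq bk$, so $kI\leq\mu/b$ and $\im\omega\leq|\sigma_g|\leq C$. For $k\geq1$, formulas \eqref{aq}, \eqref{d} and \eqref{T} give
\[
\N=\begin{pmatrix}-i\sigma_g&-\zeta\\ \zeta&-i\sigma_g\end{pmatrix}+\av{\frac1s}\Id+O\Big(\frac\mu k\Big).
\]
As $\av{1/s}\geq\mu/s_2$, the Hermitian part of $\N$ is positive definite for $k\geq k_0$, if $k_0$ is large. So this case does not occur for $k\geq k_0$.

Suppose that $|\sigma_g|>bk$. Then $|\sigma_g|\leq C+C|\sigma_g|/\im\omega$. Thus either $\im\omega\leq2C$ or $|\sigma_g|\leq2C$, and in both cases $\im\omega\leq2C$. Finally, $bk\leq C(1+kI)$ gives $I\geq b/(2C)$ for $k\geq2C/b$.
\end{proof}

\subsection{Factorization of the long-wave limit}

Introduce
\[
h(z)=\av{\frac s{s-z}},\qquad \Phi(z)=\frac1{M-h(z)},\qquad \psi(z)=\frac{\mu}{h(z)}=\Big(\int\frac{s\,dm}{s-z}\Big)^{-1}.
\]
The function $\psi$ does not depend on $\mu$, and for $z\notin\R$
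\begin{equation}\label{Phipsi}
\big(\Phi(z)-M^{-1}\big)\big(\psi(z)-\theta\big)=\theta/M .
\end{equation}
The function $h$ maps each of the half-planes $\pm\C_+$ into itself. Also $0<h<\mu$ on $(-\infty,0)$, $h<0$ on $(s_+,\infty)$, and $h(\infty)=0$. Hence
\begin{equation}\label{Phisign}
\Phi>M^{-1}\ \text{ on }(-\infty,0),\qquad \Phi<M^{-1}\ \text{ on }(s_+,\infty).
\end{equation}
By (F2), $\Phi(z)=M^{-1}+\int(t-z)^{-1}d\lambda(t)$ for a finite positive measure $\lambda\neq0$ on $[0,s_+]$.

\begin{lemma}\label{L:factor}
Let $c\in\C_+$, and let $z,z'$ be the roots of $P_c$. They are distinct and not real, and
\begin{equation}\label{factor}
Q(c)=(M-h(z))(M-h(z'))\neq0 .
\end{equation}
The function $G=H/Q$ satisfies
\begin{equation}\label{G}
c\,G(c)=\frac{\Phi(z)-\Phi(z')}{z-z'},\qquad \im G(c)<0 .
\end{equation}
\end{lemma}

\begin{proof}
For real $t$ we have $\im P_c(t)=(1+t^2)\im c>0$, so the roots are not real. They are distinct because the discriminant $A^2-4c(c-B)$ vanishes only for real $c$.

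We have $c(z+z')=-A$ and $czz'=c-B$. Hence $Q=(X+cz'H)(X+czH)$. Since $P_c(s)=c(s-z)(s-z')$,
\[
X+cz'H=M-\av{\frac{cs(s-z')}{P_c(s)}}=M-h(z),
\]
and the same holds with $z$ and $z'$ exchanged. Neither factor is real, which proves \eqref{factor}.

Subtracting the two factors gives $h(z)-h(z')=c(z-z')H$. Dividing by $Q$, we obtain $\Phi(z)-\Phi(z')=c(z-z')G$. The representation of $\Phi$ now yields $G(c)=\int P_c(t)^{-1}d\lambda(t)$, which has negative imaginary part.
\end{proof}

\subsection{A necessary condition for stability}

\begin{proposition}\label{P:nec}
If $\Gamma(\mu,m)=0$, then there is $\delta>0$ such that
\begin{equation}\label{cross}
\begin{aligned}
\re\psi(t-i0)&>\theta\quad\text{for a.e. }t\in(0,s_0),\\
\re\psi(t-i0)&<\theta\quad\text{for a.e. }t\in(s_0,s_0+\delta).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The limit in \eqref{long} equals $Q\,(1-iKMc^2G)$. It does not vanish identically, because $\im(c^2G)>0$ on the positive imaginary axis. If it had a zero in $\C_+$, Hurwitz's theorem would give a growing mode for small $k$. Since $K>0$ is arbitrary, $c^2G(c)$ takes no value on the negative imaginary axis.

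Take $\arg c\in(0,\pi)$ and $\arg G\in(-\pi,0)$. The continuous function $2\arg c+\arg G(c)$ omits the values $-\pi/2$ and $3\pi/2$, and it lies in $(0,\pi)$ on the imaginary axis. As $\C_+$ is connected,
\[
-\frac\pi2-2\arg c<\arg G(c)<\frac{3\pi}2-2\arg c\qquad\text{on }\C_+ .
\]
Consequently, any finite limit point of $G(c)$ has nonnegative real part when $c$ tends to a positive number, and nonpositive real part when $c$ tends to a negative number. In both cases
\begin{equation}\label{sign}
\re\lim c\,G(c)\geq0 .
\end{equation}

The derivative $w'(t)=(At^2-2Bt-A)/(1+t^2)^2$ is negative on $[0,s_0]$. If $c=w(z)\neq0$, then $z$ is a root of $P_c$, and the other root is
\[
z'=-\frac Ac-z=\frac{1+s_0z}{z-s_0}.
\]
We use the same notation $t'$ for real $t\neq s_0$. Choose $\delta>0$ so small that $w'(t)<0$ and $t'>\max\{t,s_+\}$ for $t\in(s_0,s_0+\delta)$.

By (F1), the limits $\Phi(t-i0)$ and $\psi(t-i0)$ exist and are finite for almost every $t\in(0,s_0+\delta)$. Fix such a $t\neq s_0$, and let $z$ tend to $t$ vertically from below. Since $w'(t)<0$, the point $c=w(z)$ eventually lies in $\C_+$, and it tends to $w(t)\neq0$. By \eqref{G} and \eqref{sign},
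\[
\frac{\re\Phi(t-i0)-\Phi(t')}{t-t'}\geq0 .
\]
If $t<s_0$, then $t'<0$, and \eqref{Phisign} gives $\re\Phi(t-i0)\geq\Phi(t')>M^{-1}$. If $t>s_0$, then $t'>\max\{t,s_+\}$, and $\re\Phi(t-i0)\leq\Phi(t')<M^{-1}$. By \eqref{Phipsi}, the real parts of $\Phi(t-i0)-M^{-1}$ and $\psi(t-i0)-\theta$ have the same sign. This proves \eqref{cross}.
\end{proof}

If the crossing in \eqref{cross} occurs to the left of $\Sigma$, the next order of the expansion produces a growing mode.

\begin{lemma}\label{L:deg}
If $s_0<s_-$ and $\psi(s_0)=\theta$, then $\Gamma(\mu,m)>0$.
\end{lemma}

We prove this lemma in Appendix \ref{App}.

\section{Proof of main results}\label{S4}

\subsection{Proof of Theorem \ref{T:main}}

Finiteness follows from Lemma \ref{L:bounds}. Suppose that $\Gamma(\mu_1,m)=\Gamma(\mu_2,m)=0$ with $\mu_1<\mu_2$. Then $s_0(\mu_1)<s_0(\mu_2)$. Apply Proposition \ref{P:nec} to both values. For almost every $t$ in a small interval to the right of $s_0(\mu_1)$, we obtain
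\[
\theta(\mu_2)<\re\psi(t-i0)<\theta(\mu_1).
\]
This is impossible because $\theta$ is increasing. Hence there is at most one exceptional value.

Let $\mu$ be exceptional. The function $\psi$ is real and continuous on $(0,s_-)$. If $s_0<s_-$, then \eqref{cross} gives $\psi(s_0)=\theta$, which contradicts Lemma \ref{L:deg}. Therefore $s_0\geq s_-$, and \eqref{cross} gives $\theta\int\frac{s\,dm}{s-t}\leq1$ for $0<t<s_-$. Letting $t\uparrow s_-$ and using monotone convergence completes the proof. \qed

\subsection{Proof of Theorem \ref{T:conv}}

A subscript $N$ marks the quantities defined by $m_N$. We have $A_N\to A$ and $B_N\to B$. The integrands in \eqref{d} and \eqref{T} are jointly continuous in $(s,A,B,\omega,k)$. Hence $D_N\to D$ locally uniformly on $\C_+\times[0,\infty)\times[0,1]$, and Hurwitz's theorem gives $\liminf\Gamma(\mu,m_N)\geq\Gamma(\mu,m)$.

Conversely, suppose that $D_N(\omega_N,k_N,\zeta_N)=0$ and $\im\omega_N\geq\gamma>0$ along a subsequence. We must show that $\Gamma(\mu,m)\geq\gamma$. Lemma \ref{L:bounds} and the bound $I_N\leq\mu/\gamma$ give $|\omega_N|\leq C_\gamma(1+k_N)$.

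Assume first that $k_N\to\infty$. After passing to a subsequence, $\re\omega_N/k_N\to c_*\in\R$. Let $S_\delta=\{s:|w(s)-c_*|\leq\delta\}$. For large $N$ we have $|\sigma|\geq k_N\delta/2$ outside $S_\delta$. Since $S_\delta$ is closed,
\[
\limsup I_N\leq\frac\mu\gamma\limsup m_N(S_\delta)\leq\frac\mu\gamma\,m(S_\delta).
\]
The right side tends to zero with $\delta$, because $w$ takes each value at most twice and $m$ has no atoms. This contradicts $I_N\geq b_0$.

Therefore $(\omega_N,k_N,\zeta_N)$ has a convergent subsequence. Its limit is a zero of $D$ with $\im\omega\geq\gamma$, and \eqref{Gamma} gives $\Gamma(\mu,m)\geq\gamma$. The last assertion of the theorem follows from Theorem \ref{T:main}. \qed

\subsection{Proof of Theorem \ref{T:nonlin}}

\textbf{Step 1: choice of the mode.}
By Hurwitz's theorem applied to $\det(\N+\nu|\xi|^2)$, there are $\nu_0>0$ and an open disc of wave vectors $(k,l)$, each of which carries a growing mode for every $\nu\in[0,\nu_0]$. The dual lattice of any sufficiently large box meets this disc. Fix such a box and such a $\nu$. Let $\Gamma_0$ be the supremum of the growth rates over the dual lattice. It is positive, and finite by Lemma \ref{L:bounds}. Choose a growing mode $\hat Z=(\hat\rho,\hat v,\hat u)$, with lattice wave vector $\xi=(k,0,l)$ and frequency $\omega$, such that $\gamma:=\im\omega>\Gamma_0/2$.

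\textbf{Step 2: the expansion.}
We seek the solution in the form
\begin{equation}\label{series}
(\rho-1,v-V,u-U)=\sum_{n\geq1}\sum_{|j|\leq n}Z_{n,j}\,e^{i(j\xi\cdot x-\omega_{n,j}t)},\qquad \omega_{n,j}=j\re\omega+in\gamma,
\end{equation}
with $Z_{1,1}=\hat Z$, $Z_{1,-1}=\overline{\hat Z}$ and $Z_{1,0}=0$. Let $\Pi_0=\Id$, and for $j\neq0$ let $\Pi_j$ be the orthogonal projection of $\C^3$ onto $\xi^\perp$. The coefficient $Z_{n,j}$ is to lie in the Banach space $E_j=C(\Sigma;\C)\times C(\Sigma;\C^3)\times\Pi_j\C^3$.

For $Z=(r,\mathsf v,\mathsf u)\in E_j$, with $\sigma$ and $\sigma_g$ evaluated at $(\omega_{n,j},jk)$, put
\begin{align*}
\mathcal B_{n,j}Z&=\big(-i\sigma r+ij\,\xi\cdot\mathsf v,\ -i\sigma\mathsf v,\ (-i\sigma_g+\nu j^2|\xi|^2)\mathsf u\big),\\
\mathcal K_jZ&=\Big(0,\ J\mathsf v+\frac{\mathsf u-\mathsf v}s,\ \Pi_j\Big[J\mathsf u+\av{rJV+\frac{\mathsf v-\mathsf u}s}\Big]\Big).
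\end{align*}
For $j=j'+j''$, put
\[
\mathcal Q_{j',j''}(Z',Z'')=\Big(-ijr'\,\xi\cdot\mathsf v'',\ -ij''(\xi\cdot\mathsf v')\mathsf v'',\ \Pi_j\Big[\av{r'\,\frac{\mathsf v''-\mathsf u''}s}-ij''(\xi\cdot\mathsf u')\mathsf u''\Big]\Big).
\]
System \eqref{model} is quadratic. Thus \eqref{series} solves it term by term if, for $n\geq2$,
\begin{equation}\label{rec}
(\mathcal B_{n,j}-\mathcal K_j)Z_{n,j}=\sum_{n'+n''=n}\ \sum_{j'+j''=j}\mathcal Q_{j',j''}(Z_{n',j'},Z_{n'',j''}).
\end{equation}

\textbf{Step 3: the resolvent bound.}
The block of $\mathcal B_{n,j}-\mathcal K_j$ that acts on $(r,\mathsf v)$ is invertible, since $|\sigma|\geq n\gamma$ and \eqref{aq} holds. So the whole operator is a finite rank perturbation of an invertible one. For $n\geq2$ it is injective, because a nonzero element of its kernel would be a growing mode with rate $n\gamma>\Gamma_0$. It is therefore invertible.

The operator $\mathcal B_{n,j}$ is triangular. Its diagonal entries have real part at least $n\gamma$, and its off-diagonal entry is $O(n)$ for $|j|\leq n$. Hence $\|\mathcal B_{n,j}^{-1}\|\leq C/n$. The operators $\mathcal K_j$ are uniformly bounded. Using a Neumann series for large $n$, and invertibility for the finitely many other indices, we get
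\[
\|(\mathcal B_{n,j}-\mathcal K_j)^{-1}\|\leq C/n\qquad\text{for }n\geq2,\ |j|\leq n .
\]

\textbf{Step 4: convergence.}
Equation \eqref{rec} now determines all the coefficients, and $Z_{n,-j}=\overline{Z_{n,j}}$ by uniqueness. The bilinear maps in \eqref{rec} have norm at most $Cn$. Hence $z_n=\sum_j\|Z_{n,j}\|$ satisfies
\[
z_n\leq C\sum_{n'=1}^{n-1}z_{n'}z_{n-n'} .
\]
Comparison with the Catalan numbers gives $z_n\leq z_1(4Cz_1)^{n-1}$. For $t_0$ large, the series \eqref{series} therefore converges to a real-analytic function on $t\leq-t_0$ and can be differentiated term by term. The same holds for the pressure, whose gradient is the sum of the terms removed by the projections $\Pi_j$. Thus we have a solution of \eqref{model}.

The terms with $n\geq2$ contribute $O(e^{2\gamma t})$ in every Sobolev norm. The leading term of $\rho-1$ is $2\re(\hat\rho e^{i(\xi\cdot x-\omega t)})$. Its norm in $L^1(dx\,dm)$ is a positive multiple of $\av{|\hat\rho|}e^{\gamma t}$, and $\av{|\hat\rho|}>0$ by \eqref{energy}. Enlarging $t_0$ and translating in time, we obtain $\rho>0$ and \eqref{nl}. \qed

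\subsection{Proof of Theorem \ref{T:dilute}}

\textbf{Step 1: proof of (i).}
We perturb a non-resonant inertial wave in $\mu$, as was done formally in \cite{PA}. Fix $c<0$ so close to zero that $c(1+s^2)+s>0$ on $\Sigma$. Let $0<\zeta<1$ and $k=\zeta/|c|$.

At $\mu=0$ we have $D=\zeta^2-\omega^2$. At its simple root $\omega=-\zeta=kc$, the function $\sigma=k(c+s/(1+s^2))$ does not vanish on $\Sigma$. So $D$ is analytic in $(\omega,\mu)$ near $(-\zeta,0)$, and the root continues to an analytic function $\omega(\mu)$. With a dot denoting $\partial_\mu$ at $(-\zeta,0)$,
\[
\omega'(0)=-\frac{\dot D}{2\zeta}=-\frac12\big(i\dot\N_{11}+i\dot\N_{22}+\dot\N_{21}-\dot\N_{12}\big).
\]
Each average in \eqref{d} and \eqref{T} carries a factor $\mu$, so its derivative is the integral against $m$ of its integrand at $\mu=0$. As $\zeta\to0$ with $c$ fixed, $\dot T$ therefore stays bounded, $\dot d_3\to0$, and
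\[
\dot T_{22}\to\int\frac{cs\,dm}{c(1+s^2)+s}<0 .
\]
By \eqref{N}, $\dot\N_{22}=\dot T_{22}$ and the other entries of $\dot\N$ tend to zero. Hence $\im\omega'(0)>0$ for a small fixed $\zeta$, which proves (i).

\textbf{Step 2: the upper bound in (ii).}
Put $\eta=\mu\log(1/\mu)$ and $\Lambda=s_-^2f(s_-)/(1-s_-^2)$. For small $\mu$, the derivative $w'=-(1-s^2)/(1+s^2)^2+O(\mu)$ is negative and bounded away from zero on $[s_-,s_+]$. For $\phi\in C^1$ and $c\in\C_+$, we claim that
\begin{equation}\label{ibp}
\int_{s_-}^{s_+}\frac{\phi\,ds}{c-w}=\frac{\phi(s_-)}{|w'(s_-)|}L_--\frac{\phi(s_+)}{|w'(s_+)|}L_++O(\|\phi\|_{C^1}),
\end{equation}
where $L_\pm=\max\{0,-\log|c-w(s_\pm)|\}$. This is clear for $|c|\geq2$, since $|w|\leq1$. For $|c|<2$ it follows by writing $(c-w)^{-1}=|w'|^{-1}\partial_s\log(c-w)$ and integrating by parts.

Consider a growing mode with $|\hat u|=1$ and $\gamma=\im\omega\geq\mu$. If $k\geq k_0$, then Lemma \ref{L:bounds} gives $\gamma\leq\mu/b_0$. So let $0<k<k_0$, and put $c=\omega/k$. The substitution $r=\re\sigma$ gives
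\[
kI\leq C\mu\int_\R\frac{dr}{(|r|+\mu)(1+r^2)}\leq C\eta .
\]
Hence $\omega$ is bounded by \eqref{rootbound}, and $\gamma\leq C\eta$ by \eqref{dust} and \eqref{energy}. By \eqref{Napprox}, the first row of \eqref{N} reads $\zeta\hat u_2=-i\sigma_g\alpha+O(\eta)$. Since $\hat u_1=\zeta\alpha$, it follows that
\begin{equation}\label{phase}
\re\big(\hat u_2\overline{\hat u_1}\big)=\gamma|\alpha|^2+O(\eta)=O(\eta).
\end{equation}

Identity \eqref{energy} gives
\[
\gamma\leq\mu\re\int_{s_-}^{s_+}\frac{\phi f\,ds}{c-w},\qquad \phi=-\frac{s(a\hat u_2-s\hat u_1)(y\overline{\hat u_1}+w\overline{\hat u_2})}{aq},\qquad \|\phi\|_{C^1}\leq C .
\]
We apply \eqref{ibp} to $\phi f$. Here $0\leq L_\pm\leq\log(1/\mu)+C$, and $|a(s_\pm)-1|L_\pm\leq C$ because $a-1=-isk(c-w)$. At the cost of a bounded error in \eqref{ibp}, we may therefore evaluate $\phi(s_\pm)$ and $w'(s_\pm)$ with $a=1$, $A=1$ and $B=0$. Then $\re\phi$ becomes
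\[
\frac s{(1+s^2)^2}\Big[s\big(|\hat u_1|^2+|\hat u_2|^2\big)-(1+s^2)\re\big(\hat u_2\overline{\hat u_1}\big)\Big].
\]
By \eqref{phase}, this lies between $-C\eta$ and $s^2/(1+s^2)^2+C\eta$. Since $\eta L_\pm\leq C$, we conclude that
\[
\Gamma(\mu,m)\leq\Lambda\eta+C\mu .
\]

\textbf{Step 3: the lower bound in (ii).}
Let $f(s_-)>0$. Take $\zeta=1$, $k=-1/w(s_-)$ and $\omega=-1+\eta z$, with $z$ in a compact subset of $\C_+$. Then $c-w(s_-)=\eta z/k$. Thus $\mu L_-/\eta\to1$, and $L_+$ is bounded. Applying \eqref{ibp} to \eqref{T}, and writing $s=s_-$, we find
\[
T=\begin{pmatrix}i&-1\\1&i\end{pmatrix}+\eta\left[-iz\,\Id+\frac{sf(s)}{1-s^2}\begin{pmatrix}-s&1\\ s^2&-s\end{pmatrix}+o(1)\right].
\]
Hence $D/\eta\to2z-sf(s)(1+is)^2/(1-s^2)$, locally uniformly in $z$. The zero of this limit has imaginary part $\Lambda$. Hurwitz's theorem and \eqref{Gamma} give $\liminf\Gamma(\mu,m)/\eta\geq\Lambda$. \qed

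\subsection{Proof of Theorem \ref{T:tight}}

The set in \eqref{mustar} is an interval with endpoints $0$ and $\theta_*>0$. By monotone convergence,
\begin{equation}\label{endpoint}
\theta_*\bar s\leq s_-,\qquad \theta_*\int\frac{s\,dm}{s-\theta_*\bar s}\leq1 .
\end{equation}
By Jensen's inequality, the last integral is at least $1/(1-\theta_*)$, with equality only for a Dirac mass. For a Dirac mass, $\theta_*=1/2$. This proves the first assertion.

We use the notation of Step 3 in Section \ref{S2}, and set
\[
F(c)=1-\av{\frac s{c-\tilde w}},\qquad\text{so that}\quad F(0)=1-\theta\int\frac{s\,dm}{s-\theta\bar s}\quad\text{if }\theta\bar s<s_- .
\]

\textbf{Step 1: fast growth for $\mu>\mu_*$.}
It suffices to find $c\in\C_+$ such that $F(c)/c^2$ is a positive number $\kappa^2$. Indeed, the limit in \eqref{tight} then vanishes at $\zeta=1$ and $\omega=\kappa c$, and Hurwitz's theorem applies.

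Suppose that there is no such $c$. The function $F$ maps $\C_+$ into itself. So $\arg F(c)-2\arg c$ is continuous, never zero, and negative on the imaginary axis. Hence $0<\arg F(c)<2\arg c$ on $\C_+$. By the reflection principle applied to $\log F$, the function $F$ extends holomorphically across $(0,\infty)$ and is positive there. By (F3), $\tilde w\leq0$ on $\Sigma$, that is, $\theta\bar s\leq s_-$. Letting $c\downarrow0$ in $F(c)>0$ gives $\theta\int\frac{s\,dm}{s-\theta\bar s}\leq1$. Every $\vartheta\in(0,\theta)$ then belongs to the set in \eqref{mustar}. Thus $\mu\leq\mu_*$, a contradiction.

\textbf{Step 2: estimates uniform in the wave number.}
Put $Y=\av{\kappa/(|a|^2|\sigma|)}\leq\mu\kappa/\im\omega$. For small $\eps$ we have $|q|\geq|a|^2/2$. Also $a/q-1/a=-\eps^2s^2/(aq)$ and $\eps s|\sigma|\leq|a|$, so $d_1=d_3+O(\eps)$. It follows from \eqref{T} that
\[
T_{11},\,T_{22}=d_3+O(\eps+\eps Y),\qquad T_{12}=O(1+Y),\qquad T_{21}=d_2+O(\eps^2Y),\qquad d_2=O(1).
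\]
At a zero of $D$ we therefore have
\begin{equation}\label{Dsq}
\big(d_3+O(\eps+\eps Y)\big)\big(d_3+O(\eps+\eps Y)\big)=\zeta^2T_{12}T_{21},
\end{equation}
which implies
\begin{equation}\label{d3up}
|d_3|\leq C\big(\eps Y+\sqrt{1+Y}\big).
\end{equation}
On the other hand, \eqref{d} can be written as
\[
d_3=-i\sigma_g-i\av{\frac\sigma{|a|^2}}+\av{\frac{\eps s|\sigma|^2}{|a|^2}}.
\]
Since $\sigma-\omega$ and $\sigma_g-\omega$ are real and $O(\kappa)$, this gives
\begin{equation}\label{d3low}
\re d_3\geq\im\omega+\av{\frac{\eps s|\sigma|^2}{|a|^2}},\qquad |\omega|\leq|d_3|+C\kappa .
\end{equation}

\textbf{Step 3: absence of fast growth.}
Let $\mu<\mu_*$, or let $\mu=\mu_*$ with $m$ having a sharp lower edge. By \eqref{mustar} and \eqref{endpoint}, in both cases
\[
\max_\Sigma\tilde w<0,\qquad F(0)\geq0 .
\]
Suppose that along a sequence $\eps\to0$ there are zeros of $D$ with $\im\omega\geq\gamma>0$. We pass to subsequences freely, and assume that $\zeta\to\zeta_*$. By \eqref{d3up} and \eqref{d3low}, $|\omega|\leq C_\gamma(1+\kappa)$.

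If $\kappa$ stays bounded, then \eqref{tight} gives a limit point $(\omega,\kappa)\in\C_+\times[0,\infty)$ with
\[
\omega=\frac{\zeta_*^2}\omega\Big(1-\av{\frac{\kappa s}{\omega-\kappa\tilde w}}\Big)=\zeta_*^2\Big(\frac{F(0)}\omega+\av{\frac s{|\tilde w|(\omega-\kappa\tilde w)}}\Big).
\]
This is impossible, because the right side has nonpositive imaginary part.

Hence $\kappa\to\infty$, and $d_3/\kappa\to0$ by \eqref{d3up}. We may assume that $c:=\omega/\kappa\to c_*$ and $\tau:=\eps\kappa\to\tau_*\in[0,\infty]$. In these variables $a=1-i\tau s(c-w_\eps)$, and
\begin{equation}\label{balance}
c-\frac B\eps+\av{\frac{c-w_\eps}a}=\frac{id_3}\kappa\to0,\qquad Y\leq\av{\frac1{|c-w_\eps|}}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $\tau_*=\infty$, then $|(c-w_\eps)/a|\leq1/(\tau s)\to0$, so $c_*=\mu\bar s$ and $c-w_\eps\to Ms$. Thus $Y$ is bounded, and so is $d_3$ by \eqref{d3up}. But $|a|\to\infty$ uniformly, so $\re d_3\geq\av{(1-\re a^{-1})/(\eps s)}\to\infty$, a contradiction.
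\item If $0<\tau_*<\infty$, then \eqref{d3low} gives $\av{\tau s|c-w_\eps|^2/|a|^2}\to0$. Hence $\tilde w=c_*$ on $\Sigma$, and \eqref{balance} gives $c_*=\mu\bar s>0$. This contradicts $\tilde w<0$.
\item If $\tau_*=0$, then $a\to1$, and \eqref{balance} gives $Mc_*=0$. Again $Y$ and $d_3$ are bounded, so we may assume $d_3\to d_*$, with $\re d_*\geq\gamma$. Moreover $T_{21}\to M$ and $T_{12}\to-MF(0)$. Now \eqref{Dsq} gives $d_*^2=-\zeta_*^2M^2F(0)\leq0$, which contradicts $\re d_*>0$.
\end{itemize}
Therefore $\Gamma(\mu,m^\eps)\to0$. \qed

\appendix
\section{Proof of Lemma \ref{L:deg}}\label{App}

Since $s_0<s_-$, we have $w<0$ on $\Sigma$. Put $\omega=kc$, so that $k/\sigma=1/(c-w)$. Then $T$ is holomorphic in $(c,k)$ near $(0,0)$, and at $k=0$ it is given by \eqref{Tlim}. The hypothesis $\psi(s_0)=\theta$ means that $h(s_0)=M$. Since $P_0(s)=A(s-s_0)$, we get $H(0)=M/A$ and $X(0)=M$. Hence
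\[
T|_{c=k=0}=\begin{pmatrix}-BM/A&0\\ M&0\end{pmatrix},
\]
which is singular. We compute the two derivatives of $\det T$ at this point.

At $k=0$ we have $\det T=Q(c)$. As $c\to0$, the roots of $P_c$ satisfy $z=s_0+c/w'(s_0)+O(c^2)$ and $z'\to\infty$. Thus \eqref{factor} gives
\[
\partial_c\det T=Q'(0)=-\frac{Mh'(s_0)}{w'(s_0)}>0,
\]
because $h'(s_0)=\av{s/(s-s_0)^2}>0$ and $w'(s_0)<0$.

At $c=0$ we have $\sigma=-kw$, $\sigma_g=-kB$ and $a=1+iskw$. Using $w+sy=B$, we obtain
\[
T_{22}=ik\Big(B+\av{\frac{wa}q}\Big),\qquad T_{12}=-1-B\av{\frac1{qw}} .
\]
At $k=0$ we have $\partial_kq=2isw$. Since $B=-\av w$, it follows that
\[
\partial_kT_{22}=i\av{\frac{s^2|w|}{1+s^2}},\qquad \partial_kT_{12}=2iB\av{\frac s{(1+s^2)^2}} .
\]
Therefore $\partial_k\det T=T_{11}\partial_kT_{22}-T_{21}\partial_kT_{12}=-i\beta$, where
\[
\beta=BM\left(\frac1A\av{\frac{s^2|w|}{1+s^2}}+2\av{\frac s{(1+s^2)^2}}\right)>0 .
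\]
By the implicit function theorem, $\det T$ vanishes along a curve $c=i\beta k/Q'(0)+O(k^2)$. For small $k>0$, the number $\omega=kc$ lies in $\C_+$ and satisfies $D(\omega,k,1)=0$. By \eqref{Gamma}, $\Gamma(\mu,m)>0$. \qed

\end{document}
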